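\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rpos}{\mathbb R_{>0}}
\newcommand{\OGpos}{\widetilde{\operatorname{OG}}_{>0}(n+1,2n)}
\newcommand{\IGpos}{\operatorname{IG}^{\Omega}_{>0}(n+1,2n)}
\newcommand{\rt}{\overrightarrow{\tau}}
\newcommand{\lt}{\overleftarrow{\tau}}
\newcommand{\ert}{\overrightarrow{\tau}_{\!\rm elec}}
\newcommand{\elt}{\overleftarrow{\tau}_{\!\rm elec}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{The electrical twist from the discrete Cauchy--Riemann equations}
\author{Claude}
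\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of George's theorem that the electrical twists invert the map from conductances to the positive Lagrangian Grassmannian. Ratios of neighboring Cartan coordinates solve the discrete Cauchy--Riemann equations of the network. Their boundary values form a band matrix, and the two twists exchange its row span and its column span. The argument needs neither the Muller--Speyer theorem nor a comparison of Pl\"ucker and Cartan coordinates.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a well connected graph in a disk with $n\geq 2$ boundary vertices, and let $\cR_G$ be the space of positive conductances on its edges. By work of Lam \cite{Lam}, Bychkov, Gorbounov, Kazakov and Talalaev \cite{BGKT}, and Chepuri, George and Speyer \cite{CGS}, boundary measurement gives a homeomorphism $\cM_G$ from $\cR_G$ to a positive Lagrangian Grassmannian $\IGpos$. The point $\cM_G(c)$ carries the same information as the response matrix of $c$. A second space attached to $G$ is the space $\cB_G$ of positive functions on its vertices and faces. Henriques and Speyer \cite{HS} showed that Cartan coordinates give a homeomorphism $\Psi_G$ from the positive decorated orthogonal Grassmannian $\OGpos$ to $\cB_G$. The two spaces are linked by the map $q_G:\cB_G\to\cR_G$ of Goncharov and Kenyon \cite{GK}, which gives the edge with endpoints $u,v$ and adjacent faces $f,g$ the conductance $B_uB_v/(B_fB_g)$.

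George \cite{Geo} computed $q_G$ and its inverse on the level of Grassmannians. The answers are explicit column rescalings $\ert$ and $\elt$ of the right and left twists of \cite{MaS,MS}, and they do not involve $G$; see Definitions~\ref{def:right} and~\ref{def:left}. Our purpose is to give a direct proof of the two main theorems of \cite{Geo}.

\begin{theorem}[cf.\ Theorem~\ref{thm:right}]\label{thm:A}
The electrical right twist maps $\OGpos$ to $\IGpos$, and $\ert=\cM_G\circ q_G\circ\Psi_G$.
\end{theorem}

\begin{theorem}[cf.\ Theorem~\ref{thm:left}]\label{thm:B}
The group $\Rpos^{n+1}$ acts on $\cB_G$ and on $\OGpos$, and $\Psi_G$ is equivariant. The electrical left twist is well defined, the two electrical twists are inverse to each other, and
\begin{equation}\label{eq:main}
\begin{tikzcd}[column sep=6em]
\cB_G/\Rpos^{n+1}\arrow[r,"q_G"] & \cR_G\arrow[d,"\cM_G"]\\
\OGpos/\Rpos^{n+1}\arrow[u,"\Psi_G"]\arrow[r,shift right=1,"\ert"'] & \IGpos\arrow[l,shift right=1,"\elt"']
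\end{tikzcd}
\end{equation}
is a commutative diagram of homeomorphisms.
\end{theorem}

In particular, $q_G\circ\Psi_G\circ\elt$ recovers the conductances from the response matrix.

Here is the idea. A point $(Y,s_+,s_-)$ of $\OGpos$ has Cartan coordinates $\Sigma_J$ for $J\subseteq[n]$. For each $J$, the subspace $Y$ contains a vector $\psi_J$ whose nonzero entries are the ratios $\pm\Sigma_{J\triangle\{i\}}/\Sigma_J$. Place these vectors on the vertices and faces of $G$. The four vectors around an edge satisfy one linear relation, and it is the discrete Cauchy--Riemann equation for the conductance prescribed by $q_G$. The $2n$ vectors on the boundary are therefore the columns of a square matrix whose column span is $Y$ and whose row span is the boundary measurement. This is a cyclic band matrix, and its pattern of zeros is the definition of the twist.

The inverse problem was solved recursively in \cite{CIM}, and by Pfaffian formulas for standard networks in \cite{KW}. The proof in \cite{Geo} passes to a dimer model and applies the main theorem of Muller and Speyer \cite{MS}. It also uses Scott's parameterization \cite{Sco}, a factorization of Pl\"ucker coordinates into Cartan coordinates obtained from the representation theory of the spin group, and a surjectivity result from \cite{KW}. Kazakov's independent solution \cite{Kaz} also rests on the Muller--Speyer theorem. We use none of these results, and we take only the definition of the twists from \cite{MS}. Apart from the classical description of isotropic subspaces by spinors, we quote only the facts that set up the vertical arrows of \eqref{eq:main}. These are Theorems~\ref{thm:lam} and~\ref{thm:hs} below, and both are quoted in \cite{Geo} as well.

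The ingredients of our proof have precedents. The four-term relation is the discrete Moutard equation, well known as the linear problem for Miwa's equation, that is, for the cube recurrence \cite{Miw,NS}. Solving it by ratios of tau functions is standard in that theory. For its connections with the star-triangle move, discrete holomorphic functions and resistor networks, see \cite{Kas,BMS,AGPR}; on the torus, Prym theta functions play a similar role \cite{Geo2}. Up to normalization, the $\psi_J$ are the vectors that describe the circuits of an isotropic subspace, as in \cite{Rin}. The band matrix formed from a matrix and its twist appears in the theory of friezes \cite{DM}; see also \cite{MOST}. Our contribution is the observation that these ideas together prove Theorems~\ref{thm:A} and~\ref{thm:B}.

\section{Background on the twist}

This section recalls the twists and relates them to band matrices. All vector spaces are real. Rows and columns indexed by $[2n]=\{1,\dots,2n\}$ are read modulo $2n$, and $[a,b]$ denotes $\{a,a+1,\dots,b\}$. We write $M_i$ for the $i$th column of a matrix $M$, and $\Delta_I$ for Pl\"ucker coordinates. A vector $t\in(\R^\times)^{2n}$ acts on subspaces of $\R^{2n}$ by scaling the $i$th coordinate by $t_i$.

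\begin{definition}[\cite{MaS,MS}]\label{def:twist}
Let $M$ be an $(n+1)\times 2n$ matrix in which any $n+1$ cyclically consecutive columns are independent. Its \emph{right twist} and \emph{left twist} are the matrices of the same size determined by
\begin{align*}
\langle\rt(M)_i,M_i\rangle&=1, & \langle\rt(M)_i,M_j\rangle&=0\quad\text{for }j\in[i+1,i+n],\\
\langle\lt(M)_i,M_i\rangle&=1, & \langle\lt(M)_i,M_j\rangle&=0\quad\text{for }j\in[i-n,i-1].
\end{align*}
\end{definition}

Multiplying $M$ on the left by an invertible matrix $g$ multiplies both twists by $(g^T)^{-1}$. Hence the twists make sense for row spans.

\begin{lemma}\label{lem:band}
Let $N$ be a $2n\times 2n$ matrix of rank at most $n+1$ such that
\[
\mu_m:=N_{mm}\neq0\qquad\text{and}\qquad N_{im}=0\ \text{ for } i\in[m+1,m+n].
\]
Then its row span $X$ and its column span $Y$ have dimension $n+1$, their twists are defined, and
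\[
X=\mu\cdot\rt(Y),\qquad Y=\mu\cdot\lt(X),\qquad
\left|\frac{N_{ii}}{N_{i,i+n-1}}\right|=\left|\frac{\Delta_{[i-n,i]}(X)}{\Delta_{[i-n-1,i-1]}(X)}\right|.
\]
\end{lemma}

\begin{proof}
The principal submatrix on any $n+1$ cyclically consecutive indices is triangular and invertible. So $N$ has rank $n+1$, and $N=M^TM'$ for $(n+1)\times2n$ matrices $M$ and $M'$ whose cyclically consecutive maximal minors are nonzero. Their row spans are $Y$ and $X$ respectively, and $N_{im}=\langle M_i,M'_m\rangle$. Read by columns, the hypothesis says that $M'_m=\mu_m\rt(M)_m$. Read by rows, it says that $M_i=\mu_i\lt(M')_i$. Finally, the functional $\langle M_i,\cdot\,\rangle$ is a nonzero multiple of $\det(M'_{i-n},\dots,M'_{i-1},\cdot\,)$, because they have the same kernel. Evaluate both at $M'_i$ and at $M'_{i+n-1}=M'_{i-n-1}$.
\end{proof}

\section{Electrical networks}

We now fix conventions, which agree with those of \cite{Geo}, and state the two quoted theorems.

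\subsection{Well connected graphs}
Let $G=(V,E,F)$ be a graph embedded in a disk, with boundary vertices $b_1,\dots,b_n$ in clockwise order. Put $d_{2i-1}:=b_i$, and let $d_{2i}$ be the boundary face between $b_i$ and $b_{i+1}$. The strands of the medial graph cross at the midpoints of the edges of $G$. They cut the disk into \emph{cells}, one for each element of $V\sqcup F$. Number the strand endpoints $w_1,\dots,w_{2n}$ so that $d_m$ lies between $w_m$ and $w_{m+1}$.

We assume that $G$ is \emph{well connected}. This means that the strands are simple arcs $\beta_1,\dots,\beta_n$, where $\beta_j$ joins $w_{n+j}$ to $w_j$, and that any two of them cross exactly once. There are then $\binom n2$ edges. Drawing the strands one at a time shows that there are $1+n+\binom n2$ cells.

Orient $\beta_j$ towards $w_j$, and label each cell $u$ by
\[
J(u):=\{j\in[n]\mid u\text{ lies to the left of }\beta_j\}.
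\]
The boundary labels $J_m:=J(d_m)$ are
\begin{equation}\label{eq:bdry}
J_m=[m+1,n]\quad\text{and}\quad J_{n+m}=[1,m]\qquad(0\leq m\leq n).
\end{equation}
Crossing a strand exchanges vertices with faces and changes $\#J(u)$ by one. Since $d_1$ is a vertex, a cell $u$ is a vertex exactly when $n-\#J(u)$ is odd.

Abbreviate $I\cup\{j\}$ to $Ij$. For $j<k$, the strands $\beta_j$ and $\beta_k$ cut the disk into four sectors, which contain $d_j,d_k,d_{n+j},d_{n+k}$ in clockwise order. By \eqref{eq:bdry}, the four cells at their crossing are labeled
\begin{equation}\label{eq:crossing}
Ik,\quad I,\quad Ij,\quad Ijk\qquad\text{in clockwise order,}
\end{equation}
for some $I\subseteq[n]\setminus\{j,k\}$.

\subsection{Conductances and the positive Lagrangian Grassmannian}
Let $c\in\cR_G:=\Rpos^E$. The \emph{Laplacian} of $h:V\to\R$ is $(\Delta h)(u):=\sum_{e=uv}c(e)(h(u)-h(v))$. The \emph{response matrix} $L$ is defined by $(\Delta h)(b_i)=-\sum_jL_{ij}h(b_j)$ for all $h$ such that $\Delta h$ vanishes at the internal vertices.

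Let $G_+$ be the bipartite graph that joins each $e\in E$ to its endpoints with weight $c(e)$, and to its adjacent faces with weight $1$. The \emph{boundary measurement} $\cM_G(c)$ is the $(n+1)$-dimensional subspace of $\R^{2n}$ whose coordinate $\Delta_I$ is the weighted count of matchings of $G_+$ that miss exactly the vertices $d_i$ with $i\in I$. In \cite{Geo} this map is written $\operatorname{Meas}_{G_+}\circ j_G^+$. The space $\IGpos$ consists of the $(n+1)$-dimensional subspaces that have positive Pl\"ucker coordinates and are isotropic for
\[
\Omega(x,y):=\sum_{m=1}^{2n-1}(-1)^{m-1}(x_my_{m+1}-x_{m+1}y_m)+(-1)^n(x_1y_{2n}-x_{2n}y_1).
\]
We use these definitions only through the next theorem. For $m\in\mathbb Z$ set $\epsilon_m:=(-1)^{\lfloor(m-1)/2\rfloor}$, so that
\begin{equation}\label{eq:eps}
\epsilon_{m-1}=(-1)^m\epsilon_m\qquad\text{and}\qquad\epsilon_{m-2}=-\epsilon_m.
\end{equation}

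\begin{theorem}[{\cite{Lam,BGKT,CGS}; for the formula, \cite[Theorems 1.6 and 1.8]{CGS}}]\label{thm:lam}
The map $\cM_G:\cR_G\to\IGpos$ is a homeomorphism. The subspace $\cM_G(c)$ consists of the vectors $(\epsilon_mz_m)_{m\in[2n]}$ such that
\begin{equation}\label{eq:resp}
z_{2i-2}-z_{2i}=\sum_{j=1}^nL_{ij}z_{2j-1}\qquad\text{for all }i\in[n].
\end{equation}
\end{theorem}

A function $h:V\sqcup F\to\R$ is \emph{discrete holomorphic} for $c$ if
\begin{equation}\label{eq:CR}
h(f)-h(g)=c(e)\,(h(u)-h(v))
\end{equation}
for every edge $e=uv$, where $u,f,v,g$ are the cells around the midpoint of $e$ in clockwise order. Sum \eqref{eq:CR} over the edges at a vertex $u$. The left side telescopes, giving $(\Delta h)(u)=0$ if $u$ is internal, and $(\Delta h)(b_i)=h(d_{2i})-h(d_{2i-2})$. Thus $z_m=h(d_m)$ solves \eqref{eq:resp}, and
\begin{equation}\label{eq:holo}
\bigl(\epsilon_mh(d_m)\bigr)_{m\in[2n]}\in\cM_G(c)\qquad\text{for every discrete holomorphic }h.
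\end{equation}

\subsection{The positive decorated orthogonal Grassmannian}
Give $\R^{2n}$ its standard basis $e_1,\dots,e_{2n}$ and the symmetric form
\[
Q(x,y):=\frac12\sum_{i=1}^n(-1)^{i-1}(x_iy_{n+i}+x_{n+i}y_i).
\]
For $J\subseteq[n]$, let $\ell_i(J)$ and $r_i(J)$ count the elements of $J$ that are smaller and larger than $i$, respectively. The spinor space $\bigwedge\R^n$ has the basis $(e_J)_{J\subseteq[n]}$. Vectors of $\R^{2n}$ act on it by Clifford multiplication: for $i\in[n]$,
\begin{equation}\label{eq:cliff}
e_i\cdot e_J=(-1)^{\ell_i(J)}e_{J\cup\{i\}}\ \ (i\notin J),\qquad
e_{n+i}\cdot e_J=(-1)^{i-1+\ell_i(J)}e_{J\setminus\{i\}}\ \ (i\in J),
\end{equation}
and the remaining products are zero.

An $(n+1)$-dimensional subspace $Y$ with $Y^\perp\subseteq Y$ contains two maximal isotropic subspaces $Y_+$ and $Y_-$. They have dimension $n$ and satisfy $Y_\pm^\perp=Y_\pm$. There are an even spinor $s_+$ and an odd spinor $s_-$, each unique up to a nonzero scalar, such that
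\[
Y_\pm=\{y\in\R^{2n}\mid y\cdot s_\pm=0\};
\]
this is the Cartan embedding \cite{Che}. The \emph{Cartan coordinates} $\Sigma_J$ of the triple $(Y,s_+,s_-)$ are defined by
\[
s_++s_-=\sum_{J\subseteq[n]}\sigma_{\#J}\Sigma_Je_J,\qquad
\sigma_p:=\begin{cases}-1&\text{if }p\equiv2\pmod4,\\ 1&\text{otherwise.}\end{cases}
\]
The space $\OGpos$ is the set of triples with all $\Sigma_J>0$.

\subsection{\texorpdfstring{$B$}{B} variables}
Let $\cB_G:=\Rpos^{V\sqcup F}$. Define $q_G:\cB_G\to\cR_G$ by $q_G(B)(e):=B_uB_v/(B_fB_g)$, in the notation of \eqref{eq:CR}.

\begin{theorem}[\cite{HS}]\label{thm:hs}
The map $\Psi_G:\OGpos\to\cB_G$ given by $B_u:=\Sigma_{J(u)}$ is a homeomorphism. If $G$ and $G'$ differ by a Y-$\Delta$ move, then $\Psi_{G'}\circ\Psi_G^{-1}$ is the corresponding step of the cube recurrence.
\end{theorem}

\section{The electrical right twist}

In this section we prove Theorem~\ref{thm:A}. Fix $(Y,s_+,s_-)\in\OGpos$.

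\begin{definition}[\cite{Geo}]\label{def:right}
Let $\mu_m:=\Sigma_{J_{m-1}}/\Sigma_{J_m}$ for $m\in[2n]$. The \emph{electrical right twist} is $\ert(Y,s_+,s_-):=\mu\cdot\rt(Y)$.
\end{definition}

That $\rt(Y)$ is defined will come out of the proof of Theorem~\ref{thm:right}. For $J\subseteq[n]$, set
\begin{equation}\label{eq:psi}
\psi_J:=\sum_{i\in[n]\setminus J}(-1)^{\ell_i(J)}\frac{\Sigma_{J\cup\{i\}}}{\Sigma_J}\,e_i+\sum_{i\in J}(-1)^{i+r_i(J)}\frac{\Sigma_{J\setminus\{i\}}}{\Sigma_J}\,e_{n+i}.
\end{equation}
Its support $T(J):=([n]\setminus J)\cup(n+J)$ contains exactly one element of each pair $\{i,n+i\}$.

\begin{lemma}\label{lem:psi}
The vectors of $Y$ with support contained in $T(J)$ are exactly the multiples of $\psi_J$.
\end{lemma}

\begin{proof}
Let $p=\#J$. By \eqref{eq:cliff}, the coefficient of $e_J$ in $y\cdot(s_++s_-)$ is
\[
\sigma_{p+1}\sum_{i\notin J}(-1)^{i-1+\ell_i(J)}\Sigma_{J\cup\{i\}}y_{n+i}+\sigma_{p-1}\sum_{i\in J}(-1)^{\ell_i(J)}\Sigma_{J\setminus\{i\}}y_i.
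\]
This equals $2\sigma_{p+1}\Sigma_JQ(\psi_J,y)$, because $\sigma_{p-1}=(-1)^p\sigma_{p+1}$ and $p=\ell_i(J)+r_i(J)+1$ for $i\in J$. If $p$ is odd, only $s_+$ contributes to the coefficient, so $\psi_J\in Y_+^\perp=Y_+$. In the same way, $\psi_J\in Y_-$ if $p$ is even.

Consequently one of $Y_\pm$, call it $Y'$, contains $\psi_{J\triangle\{i\}}$ for all $i\in[n]$. Suppose that $y\in Y'$ is supported in $T(J)$. Then $Q(\psi_{J\triangle\{i\}},y)=0$, since $Y'$ is isotropic. The sets $T(J)$ and $T(J\triangle\{i\})$ differ only in the pair $\{i,n+i\}$. So this pairing is a nonzero multiple of the coordinate of $y$ indexed by $T(J)\cap\{i,n+i\}$. Hence $y=0$. As $Y'$ is a hyperplane in $Y$, the vectors of $Y$ supported in $T(J)$ form a space of dimension at most one.
\end{proof}

\begin{lemma}\label{lem:four}
For $j<k$ in $[n]\setminus I$, we have
\[
\psi_I+\psi_{Ijk}=\rho\,(\psi_{Ik}-\psi_{Ij}),\qquad\text{where }\rho:=\frac{\Sigma_{Ij}\Sigma_{Ik}}{\Sigma_I\Sigma_{Ijk}}.
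\]
\end{lemma}

\begin{proof}
Divide the coordinates $j,k,n+j,n+k$ by the signs $(-1)^{\ell_j(I)}$, $(-1)^{\ell_k(I)}$, $(-1)^{j+r_j(I)}$, $(-1)^{k+r_k(I)}$ respectively. By \eqref{eq:psi} they become
\[
\begin{array}{c|cccc}
 & j & k & n+j & n+k\\ \hline
\psi_I & \Sigma_{Ij}/\Sigma_I & \Sigma_{Ik}/\Sigma_I & 0 & 0\\
\psi_{Ijk} & 0 & 0 & -\Sigma_{Ik}/\Sigma_{Ijk} & \Sigma_{Ij}/\Sigma_{Ijk}\\
\psi_{Ik} & \Sigma_{Ijk}/\Sigma_{Ik} & 0 & 0 & \Sigma_I/\Sigma_{Ik}\\
\psi_{Ij} & 0 & -\Sigma_{Ijk}/\Sigma_{Ij} & \Sigma_I/\Sigma_{Ij} & 0
\end{array}
\]
and the identity holds in each column. Outside these coordinates, all four vectors are supported in $T(I)$. The difference of the two sides is thus a vector of $Y$ supported in $T(I)$, and by Lemma~\ref{lem:psi} it is a multiple of $\psi_I$. Its $j$th coordinate vanishes and that of $\psi_I$ does not, so it is zero.
\end{proof}

\begin{theorem}\label{thm:right}
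Let $c:=q_G\circ\Psi_G(Y,s_+,s_-)$ and $X:=\cM_G(c)$. Then
\[
\ert(Y,s_+,s_-)=X\in\IGpos.
\]
Moreover,
\begin{equation}\label{eq:back}
Y=\mu\cdot\lt(X)\qquad\text{and}\qquad\mu_i\mu_{n+i}=\frac{\Delta_{[i-n,i]}(X)}{\Delta_{[i-n-1,i-1]}(X)}\quad\text{for all }i.
\end{equation}
\end{theorem}

\begin{proof}
Define $h:V\sqcup F\to Y$ by $h(u):=\epsilon_{n-\#J(u)}\psi_{J(u)}$. We first check that $h$ satisfies \eqref{eq:CR}. Name the cells at a crossing by their labels \eqref{eq:crossing}, and put $a=n-\#I$. By \eqref{eq:eps}, Lemma~\ref{lem:four} becomes
\[
h(I)-h(Ijk)=(-1)^a\rho\,\bigl(h(Ik)-h(Ij)\bigr).
\]
If $a$ is even, then $(u,f,v,g)=(Ik,I,Ij,Ijk)$ and $c(e)=\rho$. If $a$ is odd, then $(u,f,v,g)=(I,Ij,Ijk,Ik)$ and $c(e)=\rho^{-1}$. In both cases the displayed identity is \eqref{eq:CR}.

Let $N$ be the $2n\times2n$ matrix with columns $N_m:=\epsilon_mh(d_m)$. Its columns lie in $Y$. Its rows lie in $X$, by \eqref{eq:holo} applied to each coordinate of $h$. From \eqref{eq:bdry} and \eqref{eq:eps},
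\[
N_m=\psi_{[m+1,n]}\quad\text{and}\quad N_{n+m}=(-1)^m\psi_{[1,m]}\qquad(1\leq m\leq n).
\]
So for every $m\in[2n]$, the column $N_m$ has support $T(J_m)=[m-n+1,m]$. By \eqref{eq:psi}, the entries at the two ends of this interval are
\[
N_{mm}=\frac{\Sigma_{J_{m-1}}}{\Sigma_{J_m}}=\mu_m\qquad\text{and}\qquad N_{m-n+1,m}=\pm\frac{\Sigma_{J_{m+1}}}{\Sigma_{J_m}}=\pm\frac1{\mu_{m+1}}.
\]
Lemma~\ref{lem:band} therefore applies. Since $N$ has rank $n+1$, its row span is all of $X$ and its column span is all of $Y$. The lemma gives $X=\mu\cdot\rt(Y)$ and $Y=\mu\cdot\lt(X)$. Its last formula gives the rest of \eqref{eq:back}, because $|N_{ii}/N_{i,i+n-1}|=\mu_i\mu_{n+i}$ and $X$ has positive Pl\"ucker coordinates.
\end{proof}

\section{The electrical left twist}

In this section we prove Theorem~\ref{thm:B}. For $\lambda=(\lambda_0,\dots,\lambda_n)\in\Rpos^{n+1}$, put
\[
\lambda_J:=\lambda_0\prod_{j\in J}\lambda_j\qquad\text{and}\qquad\hat\lambda:=(\lambda_1,\dots,\lambda_n,\lambda_1^{-1},\dots,\lambda_n^{-1}).
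\]
By \eqref{eq:cliff}, the operator $D:e_J\mapsto\lambda_Je_J$ satisfies $D(y\cdot s)=(\hat\lambda y)\cdot Ds$, and $\hat\lambda$ preserves $Q$. Hence
\[
\lambda\cdot(Y,s_+,s_-):=(\hat\lambda\cdot Y,Ds_+,Ds_-)\qquad\text{and}\qquad(\lambda\cdot B)_u:=\lambda_{J(u)}B_u
\]
define actions on $\OGpos$ and $\cB_G$. The first multiplies $\Sigma_J$ by $\lambda_J$, so $\Psi_G$ is equivariant. These are the actions of \cite{Geo}, whose parameters $(s,t)$ correspond to $\lambda_0=s/(t_1\cdots t_n)$ and $\lambda_j=t_j^2$.

\begin{lemma}\label{lem:q}
The map $q_G$ induces a homeomorphism $\cB_G/\Rpos^{n+1}\to\cR_G$.
\end{lemma}

\begin{proof}
In logarithmic coordinates $q_G$ is linear. It sends a function $x$ on the cells to the function on edges whose value at the crossing \eqref{eq:crossing} is $\pm(x_I-x_{Ij}-x_{Ik}+x_{Ijk})$. For $K\subseteq[n]$, let $\chi_K$ be the indicator function of the cells $u$ with $K\subseteq J(u)$. The image of $\chi_{\{j,k\}}$ is $\pm1$ at the crossing of $\beta_j$ and $\beta_k$, and $0$ at every other crossing. So the linear map is onto, and its kernel has dimension $\#(V\sqcup F)-\#E=n+1$.

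The kernel contains $\chi_\varnothing,\chi_{\{1\}},\dots,\chi_{\{n\}}$. These functions are independent, as one sees on the boundary cells labeled $\varnothing,[1,1],\dots,[1,n]$, so they span the kernel. In logarithmic coordinates, $\Rpos^{n+1}$ acts precisely by translations by their span.
\end{proof}

\begin{definition}[\cite{Geo}]\label{def:left}
Given $X\in\IGpos$, choose $t\in\Rpos^{2n}$ such that
\begin{equation}\label{eq:t}
t_{n+1}=1\qquad\text{and}\qquad t_it_{n+i}=\frac{\Delta_{[i-n,i]}(X)}{\Delta_{[i-n-1,i-1]}(X)}\quad\text{for }i\in[n].
\end{equation}
The \emph{electrical left twist} $\elt(X)$ is the $\Rpos^{n+1}$-orbit of the triple $(t\cdot\lt(X),s_+,s_-)$ normalized by $\Sigma_\varnothing=\Sigma_{\{1\}}=1$.
\end{definition}

\begin{theorem}\label{thm:left}
The triple in Definition~\ref{def:left} exists, is unique and lies in $\OGpos$, and its orbit does not depend on $t$. The maps $\ert$ and $\elt$ are mutually inverse homeomorphisms between $\OGpos/\Rpos^{n+1}$ and $\IGpos$, and \eqref{eq:main} commutes.
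\end{theorem}

\begin{proof}
By Theorem~\ref{thm:right}, $\ert=\cM_G\circ q_G\circ\Psi_G$. By Theorems~\ref{thm:lam} and~\ref{thm:hs} and Lemma~\ref{lem:q}, it descends to a homeomorphism $\OGpos/\Rpos^{n+1}\to\IGpos$. It remains to show that Definition~\ref{def:left} computes the inverse.

Let $X\in\IGpos$, and pick $(Y,s_+,s_-)$ in the orbit that is sent to $X$. Acting by $\lambda_0$ and $\lambda_1$, we may assume that $\Sigma_\varnothing=\Sigma_{\{1\}}=1$. Then $\mu_{n+1}=1$, so by \eqref{eq:back} the vector $\mu$ solves \eqref{eq:t} and $Y=\mu\cdot\lt(X)$. Any solution of \eqref{eq:t} has the form $t=\hat\lambda\mu$ with $\lambda_1=1$, and we are free to take $\lambda_0=1$. Then $\lambda\cdot(Y,s_+,s_-)$ is a point of $\OGpos$ with underlying subspace $\hat\lambda\cdot Y=t\cdot\lt(X)$, and it still has $\Sigma_\varnothing=\Sigma_{\{1\}}=1$. It is the only such triple, because the subspace determines each spinor up to a scalar. Thus, for every choice of $t$, Definition~\ref{def:left} returns the orbit of $(Y,s_+,s_-)$.
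\end{proof}

\begin{remark}
The versions of the theorems for the glued spaces $\cB_n$ and $\cR_n$ of \cite{Geo} follow at once. Let $G$ and $G'$ differ by a Y-$\Delta$ move. The gluing map $\cB_G\to\cB_{G'}$ is $\Psi_{G'}\circ\Psi_G^{-1}$ by Theorem~\ref{thm:hs}. The gluing map $\cR_G\to\cR_{G'}$ is the star-triangle transformation, which preserves $L$ and so equals $\cM_{G'}^{-1}\circ\cM_G$. Since $\ert$ does not depend on the graph, the maps $q_G=\cM_G^{-1}\circ\ert\circ\Psi_G^{-1}$ commute with the gluing maps.
\end{remark}

\section{An example of the inverse map}

Let $n=3$, and let $G$ be the star with center $u$. The cells $d_1,\dots,d_6$ have labels $23,3,\varnothing,1,12,123$, and $J(u)=13$. The matrix in the proof of Theorem~\ref{thm:right} is
\[
\renewcommand{\arraystretch}{1.4}
N=\begin{bmatrix}
\frac{\Sigma_{123}}{\Sigma_{23}}&\frac{\Sigma_{13}}{\Sigma_3}&\frac{\Sigma_1}{\Sigma_\varnothing}&0&0&0\\
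0&\frac{\Sigma_{23}}{\Sigma_3}&\frac{\Sigma_2}{\Sigma_\varnothing}&\frac{\Sigma_{12}}{\Sigma_1}&0&0\\
0&0&\frac{\Sigma_3}{\Sigma_\varnothing}&\frac{\Sigma_{13}}{\Sigma_1}&\frac{\Sigma_{123}}{\Sigma_{12}}&0\\
0&0&0&\frac{\Sigma_\varnothing}{\Sigma_1}&\frac{\Sigma_2}{\Sigma_{12}}&\frac{\Sigma_{23}}{\Sigma_{123}}\\
-\frac{\Sigma_3}{\Sigma_{23}}&0&0&0&\frac{\Sigma_1}{\Sigma_{12}}&\frac{\Sigma_{13}}{\Sigma_{123}}\\
-\frac{\Sigma_2}{\Sigma_{23}}&-\frac{\Sigma_\varnothing}{\Sigma_3}&0&0&0&\frac{\Sigma_{12}}{\Sigma_{123}}
\end{bmatrix}.
\]
Each row is determined up to scale by its zeros and the equations \eqref{eq:resp}. With $P:=L_{12}L_{13}+L_{12}L_{23}+L_{13}L_{23}$, the first row is proportional to $(L_{23},P,L_{13},0,0,0)$, and the third to $(0,0,L_{13},P,L_{12},0)$. Therefore
\begin{align*}
c(ub_1)&=\frac{\Sigma_{13}\Sigma_{23}}{\Sigma_3\Sigma_{123}}=\frac{N_{12}}{N_{11}}=\frac{P}{L_{23}},\\
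c(ub_2)&=\frac{\Sigma_{13}\Sigma_\varnothing}{\Sigma_1\Sigma_3}=\frac{N_{12}}{N_{13}}=\frac{P}{L_{13}},\\
c(ub_3)&=\frac{\Sigma_{13}\Sigma_{12}}{\Sigma_1\Sigma_{123}}=\frac{N_{34}}{N_{35}}=\frac{P}{L_{12}}.
\end{align*}
These are the classical triangle-to-star formulas, in agreement with \cite[Section 6]{Geo}.

\end{document}
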